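# The homology of extended Schottky space and of the handlebody twist group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ramadas, Silversmith, Vogtmann and Winarski proved that the space $\overline{h\mathcal T}(V_{g,n})$ of homotopy-marked stable complex handlebodies is simply connected. We show that it has the homotopy type of a CW complex with only even-dimensional cells, and we compute its integral homology. We also compute the integral homology of its interior, which is the homology of the twist subgroup of the handlebody group. It is free abelian, it is generated by abelian cycles of disk twists, and all relations come from the lantern relation.

## 1. Introduction

Let $V_{g,n}$ be a genus $g$ handlebody with $n$ labeled boundary points. Let $\mathrm{Tw}$ be its twist group, generated by Dehn twists about disks. Following [RSVW], put
$$X=X_{g,n}=\overline{h\mathcal T}(V_{g,n}),\qquad X^\circ=h\mathcal T(V_{g,n}).$$
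For $n=0$, $X^\circ$ is marked Schottky space and $X$ is the extended Schottky space of Gerritzen and Herrlich [GH]. In general $X^\circ$ is a $K(\mathrm{Tw},1)$.

### Previous results

By [RSVW], $X$ is a complex manifold with simple normal crossings boundary. Its boundary complex is the simplicial completion $\mathcal S=CV^*_{g,n}$ of Outer space. Theorem B of [RSVW] states that $X$ is simply connected. That paper also observes that compact strata give nonzero homology classes.

For $g=0$ we have $X=\overline M_{0,n}$. Here the homology of $X$ is due to Keel [Ke], and that of $X^\circ$ to Arnold and Cohen [Ar, Co].

In higher genus, Luft [Lu] identified $\mathrm{Tw}$ with the kernel of the map from the handlebody group to $\mathrm{Out}(F_g)$. McCullough [Mc1] proved that its abelianization is not finitely generated for $g\ge2$. For handlebodies of genus $g\geq 3$ with a marked disk, Habiro and Massuyeau [HM] extended this to all lower central quotients. Giansiracusa [Gi] and Hainaut and Petersen [HP] built classifying spaces for the handlebody group from genus zero pieces. To my knowledge, even $\pi_2(X)$ and $H_1(\mathrm{Tw})$ had not been determined for general $g$.

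### New results

Assume $g\ge1$ and $2g+n\ge4$. (The omitted space $X_{1,1}$ is a disk.) Homology is integral unless stated otherwise.

A simplex $\sigma$ of $\mathcal S$ is regarded as a set of vertices. It indexes a closed stratum $X_\sigma$ of codimension $|\sigma|$. We identify a marked graph $G$ of Outer space with the simplex formed by its edges. Then $X_G=\prod_v\overline M_{0,\mathrm{val}(v)}$ is compact. A *rose* $\rho$ is a marked graph with one vertex, so $X_\rho=\overline M_{0,2g+n}$. Put $Z=\bigcup_GX_G=\bigcup_\rho X_\rho$.

Suppose that $G$ has one 4-valent vertex and is otherwise trivalent. Its *lantern element*, in the free abelian group $\mathbb Z[\mathcal S^0]$ on the vertices of $\mathcal S$, is
$$L_G=s_1+s_2+s_3-b_1-b_2-b_3-b_4 .$$
The $s_i$ are the three new edges that can be inserted at the 4-valent vertex. The $b_i$ are the edges containing its four half-edges, with $b_i=0$ for a leaf.

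**Theorem A.**

1. $X$ deformation retracts to $Z$. It is homotopy equivalent to a CW complex with one $0$-cell, countably infinitely many cells in each dimension $2,4,\dots,2(2g-3+n)$, and no other cells. In particular $H_*(X)$ is free abelian and vanishes in odd degrees.
2. $H_*(X)$ is generated by the classes $[X_G]$. Every relation among them is a sum of relations each of which holds in a single $X_\rho=\overline M_{0,2g+n}$.
3. Intersection with the boundary divisors identifies $\pi_2(X)=H_2(X)$ with the subgroup of $\mathbb Z[\mathcal S^0]$ generated by the $L_G$.

The genus zero relations in part 2 are the WDVV relations [Ke, KM].

Let $P_q$ be the subgroup of $\Lambda^q\mathbb Z[\mathcal S^0]$ spanned by the products $s_1\wedge\dots\wedge s_q$ for simplices $\{s_1,\dots,s_q\}$, modulo the relations
$$L_G\wedge\tau=0\qquad(\tau\subseteq G,\ |\tau|=q-1).$$
Here $\tau$ stands for the wedge of its elements.

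**Theorem B.**

1. $H_q(\mathrm{Tw})=H_q(X^\circ)$ is free abelian of countably infinite rank for $1\le q\le 3g-3+n$. It vanishes for larger $q$.
2. There is an isomorphism $P_q\cong H_q(\mathrm{Tw})$. It sends a simplex to the abelian cycle of the twists about $q$ disjoint disks representing it.

We attach the $X_\rho$ one at a time, in an order modeled on Culler and Vogtmann's proof that Outer space is contractible [CV, Vo]. The use of Whitehead graphs and spanning tree exchanges in §4 comes from that proof. The main new ingredient is Theorem 2.2. It implies that the homology of each attaching locus injects into that of $\overline M_{0,2g+n}$, both before and after real blow-up.

## 2. Submodular functions and genus zero moduli spaces

### 2.1. Conventions

For a complex manifold $M$ with simple normal crossings boundary, let $\beta:\widehat M\to M$ be the real oriented blow-up along the boundary divisors. It is a manifold with corners, homotopy equivalent to the complement of the boundary. For $W\subseteq M$ write $\widehat W=\beta^{-1}(W)$. If $W$ is a closed stratum of codimension $q$, then $\widehat W$ is a principal $(S^1)^q$-bundle over the blow-up of $W$ along its own boundary.

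For a finite set $I$ with $|I|\geq3$, write $\overline M_I=\overline M_{0,I}$, and write $\widehat M_I$ for its blow-up. The boundary divisor of the split $\{A,I\setminus A\}$ is $D_A$. We use the following facts.

- $H_*(\overline M_I)$ is free and generated by classes of strata [Ke].
- $H_*(\widehat M_I)$ is free, with Poincaré polynomial $\prod_{j=2}^{|I|-2}(1+jt)$ [Ar]. Its total rank is $(|I|-1)!/2$.
- If a stratum $W$ is a product of spaces $\overline M_I$, the torus bundle $\widehat W$ is trivial. Indeed $H^2(W)$ is generated by boundary divisors, so the Chern classes vanish on the interior.

Call a locally closed union of open strata $W\subseteq\overline M_I$ **full** if, over every field, both restriction maps to Borel–Moore homology
$$H_*(\overline W)\to H^{BM}_*(W),\qquad H_*(\beta^{-1}\overline W)\to H_*^{BM}(\widehat W)$$
are surjective. Equivalently, the dual maps from compactly supported cohomology are injective.

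**Lemma 2.1.** If $W'$ is closed in $W$, and $W'$ and $W\setminus W'$ are full, then $W$ is full.

*Proof.* Restrict a Borel–Moore class on $W$ to $W\setminus W'$, and extend the result to the closure of $W\setminus W'$. After subtracting this extension, the class comes from $W'$, so it extends to $\overline{W'}$. The same argument applies after blow-up. ∎

### 2.2. The local theorem

A *split function* on $I$ is a real function $h$ on the nonempty proper subsets of $I$ with $h(A)=h(I\setminus A)$. The *sides* of a stable curve $C\in\overline M_I$ are the sets of labels on one side of a node, the singletons, and the complements of singletons. Put
$$U(h)=\{C\in\overline M_I: h(A)\ge0\text{ for every side }A\text{ of }C\}.$$
This is empty if $h$ is negative on a singleton. Otherwise it is the complement of the divisors $D_A$ with $h(A)<0$.

Consider the inequalities
$$h(A\cup Y)-h(A)\ \ge\ h(B\cup Y)-h(B),\tag{$*$}$$
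where $\emptyset\ne A\subseteq B$, the set $Y$ is nonempty and disjoint from $B$, and $B\cup Y\neq I$. Call $h$ *submodular* if all of them hold. We use two larger classes.

- **Class $\mathsf O$.** The set $I$ is totally ordered, and $(*)$ holds whenever each of $A$ and $I\setminus B$ contains an element smaller than $\min Y$. By telescoping, it suffices to check this for singletons $Y$.
- **Class $\mathsf N$.** Here $h=f-r$, where $f$ is submodular and $r(A)=\max\{c_{ab}:a\in A,\ b\notin A\}$ for real numbers $c_{ab}=c_{ba}$.

**Theorem 2.2.** If $h$ belongs to $\mathsf O$ or to $\mathsf N$, then $U(h)$ is full.

For each class we use induction on $|I|$. The case $|I|=3$ is trivial.

Both classes are closed under adding a submodular function, and $\mathsf O$ is convex. Both are closed under *contraction*: collapse a subset $S\subset I$ to one element, placed in the order at $\min S$, and evaluate $h$ on preimages.

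If $D\ne\overline M_I$ is a closed stratum, then $D\cap U(h)$ is a product of sets $U(h_v)$, where the $h_v$ are iterated contractions of $h$ on smaller sets. The inductive hypothesis, the Künneth formula and the triviality of the torus bundle therefore give:
$$D\cap U(h)\text{ is full for every closed stratum }D\neq\overline M_I.\tag{1}$$

**Lemma 2.3 (wall crossing).** Fix one of the classes, and assume Theorem 2.2 for that class on sets smaller than $I$. Let $h_t$, $0\le t\le1$, be a continuous family in the class, nondecreasing in $t$, with $U(h_0)\neq\emptyset$. Then there are open sets
$$U(h_0)=U_0\subset U_1\subset\dots\subset U_N=U(h_1)$$
such that each $U_i\setminus U_{i-1}$ is full and is a dense open subset of a boundary divisor. In particular $U(h_1)\setminus U(h_0)$ is full.

*Proof.* The function $|A|\,|I\setminus A|$ satisfies $(*)$ strictly when $A\ne B$. So there is a nonempty open set of positive submodular split functions $\kappa$ that are small enough to give $U(h_i+\kappa)=U(h_i)$ for $i=0,1$.

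For each split with $h_0(A)<0\le h_1(A)$, let $t_A$ be the first zero of $t\mapsto h_t(A)+\kappa(A)$. It depends only on $\kappa(A)$, and does so injectively. We may therefore choose $\kappa$ so that different splits have different times $t_A$.

At time $t=t_A$, the set $U(h_t+\kappa)$ gains exactly its intersection with $D_A$. This is full by (1). The last assertion follows from Lemma 2.1. ∎

### 2.3. Proof of Theorem 2.2 for class $\mathsf O$

Assume $|I|\ge4$ and $U=U(h)\neq\emptyset$. Let $x=\max I$ and $J=I\setminus\{x\}$. Let $\pi:\overline M_I\to\overline M_J$ be the universal curve.

For a nonempty proper subset $A\subset J$, put $A^*=J\setminus A$, so that $h(A^*)=h(A\cup\{x\})$. Call $A$ *bad* if $h(A)<0$. Bad sets have at least two elements, and $U$ is the complement of the divisors $D_A$ with $A$ bad.

**Step 1: the fibers.** Identify the fiber over $C\in\overline M_J$ with $C$, and put $C_-=C\setminus U$. The divisor $D_A$ meets $C$ only if $A$ is a side of $C$. In that case the intersection is the closed branch of $C$ carrying the labels $A^*$. When $|A^*|=1$, this means the marked point itself.

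Two sides of $C$ are nested, or are disjoint, or have union $J$. If two bad sides are disjoint, their branches cover $C$. If $A,B$ are bad sides with union $J$, apply $(*)$ to $B^*\subseteq A$ with $Y=\{x\}$. This gives
$$h(A^*)+h(B^*)\le h(A)+h(B)<0 .$$
So $A^*$ or $B^*$ is bad, and again there are two disjoint bad sides.

Thus either $C_-=C$, or the bad sides of $C$ form a chain. In the second case $C_-$ is empty or is a single branch.

**Step 2: open subsets of the base.** For $a\in J$ define
$$U'=\{C:C_-=\emptyset\},\qquad U_a=\{C:a\notin C_-\},\qquad U^a=U_a\cap\bigcup_{b<a}U_b,$$
the last only for $a\ne\min J$. A curve lies in $U_a$ exactly when every bad side contains $a$. By the chain property, it lies in $U^a$ exactly when every bad side contains $a$ and a smaller element.

Hence $U'=U(h')$, $U_a=U(h_a)$ and $U^a=U(h^a)$, where for a split $\{A,A^*\}$ with $a\in A$ we set
$$h'=\min\big(h(A),h(A^*)\big),\qquad h_a=h(A^*),\qquad h^a=\begin{cases}h_a&\text{if }\min A<a,\\ h'&\text{if }\min A=a.\end{cases}$$

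We claim that these functions on $J$ lie in $\mathsf O$. The function $h_a$ is the contraction of $h$ along $\{a,x\}$.

For $\phi=h'$ or $\phi=h^a$, the value $\phi(A)$ is the minimum of $h(A\cup S)$ over certain *allowed* subsets $S\subseteq\{x\}$. For $h'$ both subsets are always allowed. For $h^a$:

- $\emptyset$ is allowed for $A$ unless $A$ contains $a$ and a smaller element;
- $\{x\}$ is allowed for $A$ unless $A^*$ contains $a$ and a smaller element.

Allowing $\emptyset$ passes to subsets of $A$, and allowing $\{x\}$ passes to supersets.

Let $A\subseteq B\subseteq J\setminus\{y\}$, where both $A$ and $B^*$ contain elements smaller than $y$. Suppose first that $\phi=h^a$ and $y\le a$. Each of the four splits in $(*)$ then has elements smaller than $a$ on both sides. So $h^a=h_a$ on all four, and $(*)$ holds.

In the remaining cases, adding $y$ to a set does not change which subsets are allowed. Choose allowed $S,T$ with $\phi(A\cup y)=h(A\cup y\cup S)$ and $\phi(B)=h(B\cup T)$. Then $S\cap T$ is allowed for $A$, and $S\cup T$ is allowed for $B\cup y$. Apply $(*)$ for $h$ to $A\cup(S\cap T)\subseteq B\cup T$, with $Y=\{y\}\cup(S\setminus T)$. We get
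$$\phi(A\cup y)+\phi(B)\ \ge\ h\big(A\cup(S\cap T)\big)+h(B\cup y\cup S\cup T)\ \ge\ \phi(A)+\phi(B\cup y).$$
This proves the claim.

By induction, $U'$, $U_a$ and $U^a$ are full. The set $U_a\setminus U^a$ is also full. This is clear if $U^a$ is empty, and otherwise follows from Lemma 2.3 applied to the segment from $h^a$ to $h_a\ge h^a$. By Step 1, $\pi(U)=\bigcup_aU_a$. Adding the $U_a$ in increasing order and using Lemma 2.1, we find that $\pi(U)$ is full.

**Step 3: injectivity of $H_c^*(U)\to H^*(\overline M_I)$.** Fix a field $k$. Write $k_W$ for the constant sheaf on $W$ extended by zero. We use the following diagram chase.

> (†) Consider a morphism from an exact triangle $\mathcal F'\to\mathcal F\to\mathcal F''$ to an exact triangle $\mathcal E'\to\mathcal E\to\mathcal E''$. If $\mathcal F'\to\mathcal E'$, $\mathcal F''\to\mathcal E''$ and $\mathcal E'\to\mathcal E$ are injective on global cohomology, then so is $\mathcal F\to\mathcal E$.

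Put $\mathcal F^i=R^i\pi_*k_U$ and $\mathcal E^i=R^i\pi_*k$. By proper base change, their stalks are $H^i(C,C_-)$ and $H^i(C)$. Step 1 gives
$$\mathcal F^0=k_{U'},\qquad \mathcal F^1=\mathcal E^1=0,\qquad \mathcal F^2\subseteq\mathcal E^2 .$$
Identify $H^2(C)$ with the $0$-chains on the dual tree of $C$. Then $H^2(C,C_-)$ consists of the $0$-chains on the subtree of components not contained in $C_-$.

Let $D\subset\overline M_J$ be the divisor of a split $\{A,A^*\}$. The class of $D_A\subset\overline M_I$ defines a section of $\mathcal E^2$ supported on $D$. Its value at $C\in D$ is the boundary of the corresponding edge of the dual tree. The augmented chain complex of a tree is exact, so we get an inclusion of short exact sequences
$$\begin{array}{ccccccccc}
0&\to&\bigoplus_Dk_{W_D}&\to&\mathcal F^2&\to&k_{\pi(U)}&\to&0\\
&&\downarrow&&\downarrow&&\downarrow\\
0&\to&\bigoplus_Dk_D&\to&\mathcal E^2&\to&k&\to&0 .
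\end{array}$$
Here $W_D\subseteq D$ is the locus where the corresponding node lies in $U$.

Under the isomorphism $\pi:D_A\cap D_{A^*}\to D$, the set $W_D$ corresponds to $D_A\cap D_{A^*}\cap U$. So the left vertical map is injective on cohomology by (1). The right one is injective on cohomology by Step 2. The bottom row is split by the class of a section of $\pi$. By (†), $H^*(\mathcal F^2)\to H^*(\mathcal E^2)$ is injective.

Now apply (†) to the triangle $\mathcal F^0\to R\pi_*k_U\to\mathcal F^2[-2]$ and its analogue for $k$. The remaining hypotheses hold because $U'$ is full and $\pi$ has a section. This proves the injectivity.

**Step 4: injectivity of $H^*_c(\widehat U)\to H^*(\widehat M_I)$.** The map $\pi$ lifts to $\hat\pi:\widehat M_I\to\widehat M_J$. A fiber $\Sigma$ above $C$ is obtained by replacing each marked point and each node of $C$ by a circle. At a node, this is seen by writing the local model $(z,w)\mapsto zw$ in polar coordinates. Thus $\Sigma$ is a sphere with holes labeled by $J$.

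The boundary circles form the trivial circle bundles $\widehat D_{\{a,x\}}\to\widehat M_J$. In particular $\hat\pi$ has a section. Evaluation on these circles identifies $R^1\hat\pi_*k$ with the constant sheaf
$$\mathcal E=\Big\{(z_a)\in k^J:\sum_a z_a=0\Big\}.$$
Also $R^0\hat\pi_*k=k$, and the other direct images vanish.

By Step 1, the preimage $\Sigma_-$ of $C_-$ is empty, all of $\Sigma$, a boundary circle, or a subsurface cut off by one circle. In every case $H^1(\Sigma)\to H^1(\Sigma_-)$ is onto. It follows that $R^0\hat\pi_*k_{\widehat U}=k_{\widehat{U'}}$ and that $R^i\hat\pi_*k_{\widehat U}=0$ for $i\ge2$. Moreover $\mathcal F=R^1\hat\pi_*k_{\widehat U}$ is the subsheaf of $\mathcal E$ whose stalks are given by $z_a=0$ for all $a\in C_-$.

Filter $\mathcal E$ by the subspaces of vectors supported on $\{b:b\le a\}$. This filtration is split, with one graded piece $k$ for each $a\neq\min J$. The corresponding graded piece of $\mathcal F$ is nonzero exactly where $a$ and some smaller label lie outside $C_-$. It is therefore $k_{\widehat{U^a}}$.

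Each $U^a$ is full, so repeated use of (†) shows that $H^*(\mathcal F)\to H^*(\mathcal E)$ is injective. A final use of (†), as in Step 3, completes the proof for class $\mathsf O$. ∎

### 2.4. Proof of Theorem 2.2 for class $\mathsf N$

Let $h=f-r$ with $U(h)\ne\emptyset$. Put $r_a=r(\{a\})$, and order $I$ so that $r_a$ is nonincreasing in $a$. The numbers $c^*_{ab}=\min(r_a,r_b)\ge c_{ab}$ define the function
$$r^*(A)=\min\big(r_{\min A},\,r_{\min(I\setminus A)}\big).$$
In the inequalities defining $\mathsf O$, adding $Y$ changes neither the minimum of a set nor the minimum of its complement. So $f-r^*\in\mathsf O$, and $U(f-r^*)$ is full. It is nonempty because $r^*(\{a\})\le r_a$.

The numbers $(1-t)c^*_{ab}+tc_{ab}$ give a continuous nondecreasing path in $\mathsf N$ from $f-r^*$ to $h$. Lemmas 2.3 and 2.1 show that $U(h)$ is full. ∎

### 2.5. Integral consequences

**Corollary 2.4.** Let $h\in\mathsf N$ with $U(h)\ne\emptyset$, and put $K=\overline M_I\setminus U(h)$. Then
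$$0\to H_*(K)\to H_*(\overline M_I)\to H_*(\overline M_I,K)\to0$$
is an exact sequence of free abelian groups. The group $H_*(K)$ is generated by the homology of the divisors $D_A\subseteq K$. The same statements hold for $\widehat K\subset\widehat M_I$ and the faces $\widehat D_A$.

*Proof.* Over any field, $H_*(\overline M_I)\to H_*(\overline M_I,K)$ is onto by Theorem 2.2.

Apply Lemma 2.3 to the family $h+tR$, with $R$ a large constant. It builds $K$ from the empty set by steps $K'\subset K'\cup D_A$ in which $H_*(D_A)\to H_*(K'\cup D_A,K')$ is onto. Hence $\bigoplus_{D_A\subseteq K}H_*(D_A)\to H_*(K)$ is onto over any field.

Both maps are induced by chain maps $C\to C'$ of free complexes with finitely generated homology, where $H(C)$ is free. For each prime $p$, the surjection $H(C)\otimes\mathbb F_p\to H(C';\mathbb F_p)$ factors through the subgroup $H(C')\otimes\mathbb F_p$. By universal coefficients, $H(C')$ has no $p$-torsion, and the cokernel of $H(C)\to H(C')$ vanishes modulo $p$. So $H(C')$ is free and the integral map is onto.

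The proof after blow-up is identical. ∎

**Lemma 2.5.** $H_*(\widehat M_I)$ is generated by the homology of the torus fibers of $\beta$.

*Proof.* This is classical [Co], and it also follows from Step 4. Consider restriction from $\widehat M_I$ to $\coprod_{a\in J}\widehat D_{\{a,x\}}$. On $R^0\hat\pi_*$ and $R^1\hat\pi_*$ it induces the split injections $k\to k^J$ and $\mathcal E\to k^J$. By (†) it is injective on cohomology over every field. So the faces $\widehat D_{\{a,x\}}\cong\widehat M_J\times S^1$ generate the integral homology. Now induct on $|I|$. ∎

## 3. Retraction onto the compact strata

We use the following results from [RSVW, Theorems C–E, Corollary F, and §§3, 9].

- $X$ is the quotient, by the torsion-free group $\mathrm{Tw}$, of the part of augmented Teichmüller space where only meridians are pinched. It is étale over $\overline{\mathcal M}_{g,n}$. Its boundary complex $\mathcal S$ is the quotient of the disk complex by $\mathrm{Tw}$.
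- Each $X_\sigma$ is a product $\prod_vX_{g_v,n_v}$, compatibly with strata. All $g_v$ vanish exactly when $\sigma$ is a marked graph.
- The group of homotopy self-equivalences of the reference rose acts on $X$ by biholomorphisms, changing markings. It permutes the roses transitively.
- The disk complex is contractible in positive genus (see [Mc2, Gi]).

The blown-up half of the next proposition is closely related to the models in [Gi, HP].

**Proposition 3.1.** $X$ deformation retracts to $Z$, and $\widehat X$ deformation retracts to $\widehat Z$.

*Proof.* The orbifold universal cover of the real blow-up of $\overline{\mathcal M}_{g,n}$ is Harvey's bordification of Teichmüller space [Har; ACG, Ch. XV]. It is a manifold with corners whose open faces are cells indexed by multicurves. Let $\widetilde X$ be the open subset formed by the interior and the open faces indexed by systems of meridians. Then $\widehat X=\widetilde X/\mathrm{Tw}$, and the action is free and proper.

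The closed faces of $\widetilde X$ are contractible, since their interiors are. The nerve of its codimension-one faces is the disk complex. So $\widetilde X$ and $\partial\widetilde X$ are both contractible. Consequently $\widehat X_{g,n}$ deformation retracts to its boundary whenever $g\ge1$, including $(g,n)=(1,1)$.

Let $\sigma$ be a simplex, possibly empty, that is not a marked graph. The blow-up of $X_\sigma$ along its own boundary is $\prod_v\widehat X_{g_v,n_v}$. Some factor has positive genus, so this product deformation retracts to its boundary. The retraction descends to $X_\sigma$ and lifts to the torus bundle $\widehat X_\sigma$.

Perform these retractions for $|\sigma|=0,1,\dots,3g-3+n$ in turn. At each stage they fit together, because they fix all smaller strata and the stratification is locally finite. What remains is $Z$, respectively $\widehat Z$. ∎

## 4. Attaching the roses

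Let $w_1,w_2,\dots$ list the nontrivial free homotopy classes of loops in the reference rose, together with the nontrivial homotopy classes of paths between ends of leaves.

For a vertex $s$ of $\mathcal S$, let $i(s,w)$ be the number of times the reduced representative of $w$ crosses the edge $s$ in a marked graph containing $s$. This does not depend on the graph, since forest collapses preserve reduced paths.

Enumerate the vertices of $\mathcal S$ as $s^{(1)},s^{(2)},\dots$. Choose $\epsilon_j>0$ with $\epsilon_j\,i(s^{(k)},w_j)\le2^{-j}$ for all $k\le j$. Put
$$\ell(s)=\sum_j\epsilon_j\,i(s,w_j)<\infty,\qquad \nu(s^{(k)})=2^k .$$
Give $s$ the *weight* $(\ell(s),\nu(s))\in\mathbb R^2$, ordered lexicographically. The weight of a rose is the sum of the weights of its petals. Distinct roses have distinct weights.

Only finitely many roses have $\sum_{s\in\rho}\ell(s)$ below a given bound. Indeed, such a bound limits the length in $\rho$ of each fixed $w_j$. If $n>0$, a marking is determined by the images of finitely many paths, and finiteness follows.

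If $n=0$, take a basis $x_1,\dots,x_g$ of $F_g$, and suppose that all $x_i$ and $x_ix_j$ have length at most $N$. In the universal cover of $\rho$, the axes of the $x_i$ are pairwise within distance $N$. By Helly's property for trees, some vertex is within $N$ of every axis. Each $x_i$ moves it by at most $3N$, which leaves finitely many markings.

We can therefore list the roses as $\rho_1,\rho_2,\dots$ in order of increasing weight. Put
$$Z_j=X_{\rho_1}\cup\dots\cup X_{\rho_j},\qquad K_j=X_{\rho_j}\cap Z_{j-1}.$$

**Proposition 4.1.** Let $I$ be the set of half-edges of $\rho=\rho_j$, including leaves, so that $X_\rho=\overline M_I$. Then $X_\rho\setminus K_j=U(h)\neq\emptyset$ for some $h\in\mathsf N$.

*Proof.* Each divisor $D_A\subset X_\rho$ corresponds to inserting an edge $s_A$ at the vertex of $\rho$. For the split that cuts off a half-edge $a$ of a petal, let $s_{\{a\}}$ be that petal. Write $\bar a$ for its other half-edge.

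For $a\neq b$ in $I$, let $\mu_{ab}$ be the number of turns $\{a,b\}$ taken by the reduced representatives of the $w_i$ in $\rho$, counted with weights $\epsilon_i$. It is finite. It is positive because every turn occurs in some reduced loop or path. Put
$$F(A)=\sum_{a\in A,\ b\notin A}\mu_{ab}.$$
Then $F(A)=\ell(s_A)$ whenever $s_A$ is defined. For $F$, the left side of $(*)$ minus the right side equals
$$2\sum_{y\in Y,\ b\in B\setminus A}\mu_{yb},$$
which is positive if $A\neq B$.

Put $f(A)=F(A)+\eta\,\nu(s_A)$, omitting the second term for splits that cut off a single leaf. For small $\eta>0$, the function $f$ is positive and submodular, and it orders the finitely many $s_A$ as their weights do.

Set $c_{a\bar a}=f(\{a\})$ for each petal, and set all other $c_{ab}$ equal to $0$. The resulting $h=f-r\in\mathsf N$ is nonnegative on singletons. We have $h(A)<0$ exactly when $A$ separates the two ends of a petal heavier than $s_A$.

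Let $G\supseteq\rho$ be a marked graph. The roses contained in $G$ are the complements of its spanning trees. So the open stratum of $G$ avoids $Z_{j-1}$ exactly when $G\setminus\rho$ is the spanning tree of maximum weight. By the exchange criterion for spanning trees, this holds exactly when no tree edge $s_A$ is lighter than a non-tree edge crossing its cut. That is the condition defining $U(h)$. ∎

**Proposition 4.2.** The group $H_*(X)\cong\bigoplus_jH_*(X_{\rho_j},K_j)$ is free abelian. Each map $H_*(X_\rho)\to H_*(X)$ is injective. The sequence
$$\bigoplus_{G;\ \rho,\rho'\subseteq G}H_*(X_G)\longrightarrow\bigoplus_\rho H_*(X_\rho)\longrightarrow H_*(X)\longrightarrow0\tag{2}$$
is exact, where the first map is the difference of the two inclusions. All of this also holds with hats on every space.

*Proof.* By Corollary 2.4 and Proposition 4.1, $H_*(K_j)\to H_*(X_{\rho_j})$ is injective with free cokernel. So the Mayer–Vietoris sequence breaks into short exact sequences
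$$0\to H_*(K_j)\to H_*(Z_{j-1})\oplus H_*(X_{\rho_j})\to H_*(Z_j)\to0 .$$
In particular $H_*(Z_{j-1})$ injects into $H_*(Z_j)$, with free quotient $H_*(X_{\rho_j},K_j)$.

The group $H_*(K_j)$ is generated by the homology of strata $X_G$, each of which lies in an earlier $X_{\rho_i}$. This proves the analogue of (2) for $Z_j$ by induction. Pass to the union and apply Proposition 3.1. Injectivity holds for $\rho_1$, and hence for every rose by symmetry.

For the version with hats, the pair $(\widehat X_{\rho_j},\widehat K_j)$ is the product of $(S^1)^g$ with the blown-up pair in Corollary 2.4. The same argument applies. ∎

## 5. Proofs of the main theorems

### Theorem A, parts 1 and 2

By Proposition 4.2 and Keel's theorem, $H_*(X)$ is free and lies in even degrees at most $2(2g-3+n)$. Each $H_*(X_G)$ is generated by classes of strata, so (2) gives part 2.

We show that $H_{2q}(X)$ has infinite rank for $1\le q\le 2g-3+n$. Each closed submanifold $X_\sigma$ with $|\sigma|=q$ defines an intersection homomorphism $H_{2q}(X)\to\mathbb Z$. By local finiteness, only finitely many of these are nonzero on any given class. So it suffices to show that they are nonzero for infinitely many $\sigma$.

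Let $\sigma$ be a forest with $q$ edges in a trivalent marked graph $G$. The compact stratum $X_{G\setminus\sigma}$ meets $X_\sigma$ transversally in the single point $X_G$. Since $2g+n\ge4$, every petal of every rose is a non-loop edge of some trivalent graph. It then lies in a spanning tree, which has $2g-3+n$ edges, and hence in such a forest. There are infinitely many petals, so there are infinitely many such $\sigma$.

Finally, $X$ is simply connected [RSVW, Theorem B]. A simply connected CW complex with free homology is homotopy equivalent to one with a cell for each basis element of homology [Hat, Theorem 4H.3]. Together with Proposition 3.1, this proves part 1. ∎

### Theorem B, part 2

The torus $(S^1)^\sigma$ acts freely on the connected space $\widehat X_\sigma$. For an ordered simplex $\sigma$, let $t_\sigma\in H_*(\widehat X)=H_*(\mathrm{Tw})$ be the class of an orbit. A loop around a boundary divisor is a Dehn twist, so $t_\sigma$ is the abelian cycle in the statement.

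If $\sigma\cup G$ is a simplex, an orbit in $\widehat X_{\sigma\cup G}$ defines $t_\sigma$ already in $H_*(\widehat X_G)$. These classes generate $H_*(\widehat X_G)$, by Lemma 2.5 and the Künneth formula.

Suppose that $L_G$ is defined. The group $\pi_1(\widehat X_G)$ is the stabilizer in $\mathrm{Tw}$ of a disk system representing $G$. It contains the twists of a lantern in the four-holed sphere corresponding to the 4-valent vertex. By the lantern relation, $L_G$ maps to zero in $H_1(\widehat X_G)$. For $\tau\subseteq G$, sweeping this relation out by the action of $(S^1)^\tau$ shows that $L_G\wedge\tau$ maps to zero in $H_*(\widehat X_G)$. We obtain a homomorphism
$$P=\bigoplus_qP_q\longrightarrow H_*(\widehat X).$$

For a rose $\rho$, define $P(\rho)$ in the same way as $P$, using only generators $\sigma$ for which $\sigma\cup\rho$ is a simplex, and only relations with $G\supseteq\rho$. We have a surjection $P(\rho)\to H_*(\widehat X_\rho)$.

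**Lemma 5.1.** This surjection is an isomorphism.

*Proof.* Label the half-edges of $\rho$ by $0,1,\dots,m$. The target is free of rank $2^gm!/2$, so it suffices to generate $P(\rho)$ by that many elements. The group $P(\rho)$ is a module over the exterior algebra on the $g$ petals. It therefore suffices to generate, by $m!/2$ elements, the quotient in which all petals are set to zero. We use a version of the classical straightening of forests in configuration space homology.

Represent an edge $s_A$ by its side $A\not\ni0$. Call $A$ a *cluster*, and write $[A]=s_A$. Put $[A]=0$ if $A$ is a singleton or is $\{1,\dots,m\}$. The generators are then the laminar families of clusters, which we view as rooted trees.

Let $\tau$ be such a family. Let $A_1,A_2,A_3$ be disjoint nonempty unions of children of one vertex of $\tau$. Writing $A_{12}=A_1\cup A_2$ and so on, we have the lantern relation
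$$\big([A_{123}]-[A_{12}]-[A_{13}]-[A_{23}]+[A_1]+[A_2]+[A_3]\big)\wedge\tau=0.\tag{3}$$
A single child $C_i$ satisfies $[C_i]\wedge\tau=0$. So for distinct children $C_1,\dots,C_k$ of one vertex, (3) gives by induction on $k$
$$[C_1\cup\dots\cup C_k]\wedge\tau=\sum_{i<j}[C_i\cup C_j]\wedge\tau.\tag{4}$$

We reduce a generator $\sigma$ in three stages.

*(i)* Suppose that some cluster contains both $1$ and $2$. Let $A$ be the smallest one, and put $\tau=\sigma\setminus\{A\}$. Then $A$ is a union of children of a vertex $v$ of $\tau$, and $1,2$ lie in different children $C_1,C_2$. Expand $[A]\wedge\tau$ by (4). Next apply (4) to all the children of $v$. Its left side is then zero, so it eliminates the term $[C_1\cup C_2]\wedge\tau$. This lowers the number of clusters containing both $1$ and $2$. We may thus assume that there are none.

*(ii)* If a cluster has three or more children, (4) replaces it by smaller clusters. We may thus assume that the clusters and singletons form a forest of binary trees, with $1$ and $2$ in different trees.

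*(iii)* Suppose that a cluster has children $A_1$ and $A_{23}$, where $A_1$ contains the least label of its tree and $A_{23}$ has children $A_2,A_3$. Then (3) replaces $[A_{23}]$ by $-[A_{12}]-[A_{13}]$. This increases the number of clusters containing that least label. We may thus assume that each tree is built from its least label by adding one label at a time.

Reading each tree as a cycle, the remaining forests correspond to permutations of $\{1,\dots,m\}$ with $1$ and $2$ in different cycles. There are $m!/2$ of these. ∎

The maps $H_*(\widehat X_\rho)\cong P(\rho)\to P$ send $t_\sigma$ to $\sigma$. Hence they agree on each $H_*(\widehat X_G)$. By (2) with hats, they induce a map $H_*(\widehat X)\to P$. Every simplex lies in a marked graph, so this map is inverse to $P\to H_*(\widehat X)$. ∎

### Theorem B, part 1

Freeness follows from Proposition 4.2. So does the vanishing, since the homology of $\widehat X_\rho\cong\widehat M_I\times(S^1)^g$ ends in degree $3g-3+n$. It remains to prove that the ranks are infinite.

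Consider first $q=1$. A turn at a 4-valent vertex uses two half-edges and crosses exactly two of the three insertable edges. So the functional $s\mapsto i(s,w)$ sends $L_G$ to the number of ends of $w$ on leaves at that vertex.

If $g\ge2$, let $u_j$ be the loop $x_1x_2^j$, for $j\in\mathbb Z$. If $g=1$, let $u_j$ be the path from leaf $1$ to leaf $2$ that winds $j$ times. The ends of $u_j$ do not depend on $j$. Hence
$$s\mapsto\big(j\mapsto i(s,u_j)\big)$$
defines a homomorphism from $P_1$ to the group of functions on $\mathbb Z$ modulo constants.

Its image contains $j\mapsto|j-k|$ for every $k$. For $g\ge2$, use the petal $x_2$ of a rose with basis $x_1x_2^k,x_2,\dots,x_g$. For $g=1$, use the petal of a rose in which $u_k$ does not cross the petal. These functions are linearly independent modulo constants, as their second differences show. So $H_1(\mathrm{Tw})$ has infinite rank.

Next, the $3g-3+n$ edges of a trivalent graph $G\supseteq\rho$ give linearly independent classes in $H_1(\widehat X_\rho)$. The petals span the torus factor. The other edges are detected by the cross-ratios that form local coordinates at the point $X_G\in\overline M_I$, since these functions are invertible on $M_{0,I}$. By Proposition 4.2, the classes remain independent in $H_1(\mathrm{Tw})$.

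Suppose that $H_q(\mathrm{Tw})$ has finite rank, with $1\le q\le3g-3+n$. Its image in $\Lambda^qH_1(\mathrm{Tw};\mathbb Q)$ then lies in $\Lambda^qV$ for some finite-dimensional subspace $V$. Any $q$ edges of a trivalent graph give a nonzero decomposable element of $\Lambda^qV$, so their classes lie in $V$. Every vertex of $\mathcal S$ is an edge of a trivalent graph. Thus $V=H_1(\mathrm{Tw};\mathbb Q)$, a contradiction. ∎

### Theorem A, part 3

By Poincaré–Lefschetz duality, $H_2(X,X^\circ)$ is free on the boundary divisors. The exact sequence of the pair reads
$$H_2(X^\circ)\to H_2(X)\to\mathbb Z[\mathcal S^0]\to H_1(X^\circ),$$
and the middle map records intersection numbers. The first map is zero, because $H_2(\widehat X)$ is generated by tori that $\beta$ collapses to points. By Theorem B, the kernel of the last map is generated by the $L_G$. The Hurewicz theorem gives $\pi_2(X)=H_2(X)$. ∎
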